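\documentclass[12pt]{amsart}
\usepackage[margin=0.95in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corolletter}[thmletter]{Corollary}

\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\eq}{\operatorname{Eq}}
\newcommand{\im}{\operatorname{Image}}

\title[Equalisers of marked morphisms and immersions]{Equalisers of marked morphisms and immersions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciobanu and Logan proved that the equaliser of a set of immersions of free groups is the image of an immersion, which is computable when the set is finite, and that the same holds for marked morphisms of free monoids. We give a short, self-contained proof of both theorems. For monoids, one descent step bounds the lengths of the generators of the equaliser, so they can be found by inspection. The theorem for groups then follows by discarding the generators that are not freely reduced.
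\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the results of Ciobanu and Logan \cite{CL20} on the Post Correspondence Problem (PCP) for marked morphisms of free monoids and immersions of free groups. Some restriction on the maps is needed: the PCP is undecidable for free monoids by Post's theorem \cite{Pos46}, and for free groups by recent work of Carvalho \cite{Car26}.

All alphabets are finite. An \emph{instance} of the PCP is a tuple $I=(\Sigma,\Delta,g,h)$, where $g$ and $h$ are morphisms $\Sigma^*\to\Delta^*$ of free monoids, or morphisms $F(\Sigma)\to F(\Delta)$ of free groups. The problem is to decide whether the \emph{equaliser} $\eq(I)=\eq(g,h)=\{x\mid g(x)=h(x)\}$ is trivial. More generally, if $S$ is a set of morphisms with common domain and codomain, we put
\[
\eq(S)=\{x\mid g(x)=h(x)\text{ for all }g,h\in S\}.
\]
The \emph{simultaneous PCP} asks whether $\eq(S)$ is trivial, for a given finite set $S$.

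\p{Main results}
A morphism $f:\Sigma^*\to\Delta^*$ is \emph{marked} if the words $f(a)$, $a\in\Sigma$, are non-empty and distinct letters have images with distinct first letters. A morphism $f:F(\Sigma)\to F(\Delta)$ is an \emph{immersion} if the same is true of the freely reduced words $f(a)$, $a\in\Sigma^{\pm1}$. The following are Theorems A and C of \cite{CL20}.

\begin{thmletter}\label{thm:monoids}
For every set $S$ of marked morphisms $\Sigma^*\to\Delta^*$ there are a finite alphabet $\Sigma_S$ and a marked morphism $\psi_S:\Sigma_S^*\to\Sigma^*$ with $\im(\psi_S)=\eq(S)$. An algorithm computes $\psi_S$ from $S$ whenever $S$ is finite.
\end{thmletter}

\begin{thmletter}\label{thm:groups}
For every set $S$ of immersions $F(\Sigma)\to F(\Delta)$ there are a finite alphabet $\Sigma_S$ and an immersion $\psi_S:F(\Sigma_S)\to F(\Sigma)$ with $\im(\psi_S)=\eq(S)$. An algorithm computes $\psi_S$ from $S$ whenever $S$ is finite.
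\end{thmletter}

The corollaries drawn in \cite{CL20} can be collected as follows.

\begin{corolletter}\label{cor:all}
In both settings $\eq(S)$ is free of rank at most $|\Sigma|$. For finite $S$ a basis is computable, and so the simultaneous PCP is decidable.
\end{corolletter}

Stallings asked whether this rank bound holds for all pairs of injective morphisms of free groups \cite{Sta87}. Lei and Zhang have shown that it does not \cite{LZ26}.

\p{Earlier proofs}
Halava, Hirvensalo and de Wolf \cite{HHW01}, building on Ehrenfeucht, Karhum\"aki and Rozenberg \cite{EKR82}, solved the PCP for marked morphisms by repeatedly replacing an instance with its \emph{reduction}. A count of suffixes shows that only finitely many instances arise. The process therefore reaches one of two kinds of simple instance or enters a cycle, and the three outcomes are treated separately. Ciobanu and Logan obtain Theorem \ref{thm:monoids} by quoting this machinery and determining the equaliser in each outcome. For Theorem \ref{thm:groups} they build the machinery again with Stallings graphs, using cores of product graphs and an injection between sets of paths \cite[Sections 3--7]{CL20}.

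We keep from \cite{HHW01} the reduction itself, the count of instances of bounded complexity, and the idea of comparing lengths of solutions before and after reduction. Our use of common prefixes in Section \ref{sec:marked} adapts \cite[Lemma 2.5]{CL20}. No result of these papers is assumed. The proof is shorter because of three changes.
\begin{enumerate}
\item We measure a morphism by the number of states needed to accept its image. The images in the reduced instance are preimages of the original images, and taking a preimage needs no new states. This replaces the counting of suffixes and paths.
\item We follow the shortest solution with a given first letter. Unless it is a single letter, reduction shortens it strictly, and by a bounded factor. This gives an explicit bound on its length, with no terminal cases and no analysis of cycles. The algorithm does not have to compute any reduction.
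\item We deduce Theorem \ref{thm:groups} from Theorem \ref{thm:monoids}, by viewing an immersion as a marked morphism on the alphabet $\Sigma^{\pm1}$. Passing to this alphabet is a familiar device for equations in free groups (see, for example, \cite{CDE16}). Here it removes all need for Stallings graphs.
\end{enumerate}

\p{Outline of the article}
Section \ref{sec:marked} constructs $\psi_S$ for free monoids. Section \ref{sec:reduction} contains the descent step, which we use in Section \ref{sec:bound} to prove Theorem \ref{thm:monoids}. Theorem \ref{thm:groups} and Corollary \ref{cor:all} are proved in Section \ref{sec:immersions}. Section \ref{sec:complexity}, which the proofs do not need, comments on complexity.

\section{Marked morphisms in free monoids}\label{sec:marked}

We write $\epsilon$ for the empty word and $x\wedge y$ for the longest common prefix of $x$ and $y$.

\begin{lemma}\label{lem:prefix}
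A marked morphism $f$ satisfies $f(x\wedge y)=f(x)\wedge f(y)$ for all $x,y$, and is injective.
\end{lemma}

\begin{proof}
Write $x=zx'$ and $y=zy'$ with $z=x\wedge y$. As $x'\wedge y'=\epsilon$ and $f$ is marked, we have $f(x')\wedge f(y')=\epsilon$, so $f(x)\wedge f(y)=f(z)$. If $f(x)=f(y)$ then $f(x')=f(y')=\epsilon$, and so $x=z=y$.
\end{proof}

For a submonoid $M$ of $\Sigma^*$, let $\Sigma_M\subseteq\Sigma$ be the set of first letters of non-empty words in $M$. For $a\in\Sigma_M$, let $\psi_M(a)$ be a shortest word in $M$ beginning with $a$. This defines a marked morphism $\psi_M:\Sigma_M^*\to\Sigma^*$ which preserves first letters and has image contained in $M$.

\begin{lemma}\label{lem:basis}
Suppose that $M=g^{-1}(\im(h))$ for marked morphisms $g,h:\Sigma^*\to\Delta^*$, or that $M=\eq(S)$ for a set $S$ of such morphisms. Then $\im(\psi_M)=M$.
\end{lemma}

\begin{proof}
Let $x,y\in M$ and write $x=(x\wedge y)x'$. We claim that $x\wedge y$ and $x'$ lie in $M$. In the first case we have $g(x)=h(u)$ and $g(y)=h(v)$ for some $u,v$. Write $u=(u\wedge v)u'$. Lemma \ref{lem:prefix} gives $g(x\wedge y)=h(u\wedge v)$, and cancelling this word from $g(x)=h(u)$ gives $g(x')=h(u')$. In the second case apply the same argument to all $g,h\in S$, with $u=x$ and $v=y$.

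Now let $x\in M$ begin with $a$, and take $y=\psi_M(a)$. The prefix $x\wedge y$ of $y$ lies in $M$ and begins with $a$, so it equals $y$ by minimality. Hence $x=\psi_M(a)x'$ with $x'\in M$, and induction on $|x|$ completes the proof.
\end{proof}

\section{The reduction of an instance}\label{sec:reduction}

For a regular language $L$, let $\|L\|$ be the least number of states of an automaton accepting $L$. Automata may be non-deterministic, and each edge is labelled by one letter. We need four textbook facts.

\begin{lemma}\label{lem:automata}
Let $L$ and $L'$ be regular languages.
\begin{enumerate}
\item\label{aut:star} $\|B^*\|\leq 1+\sum_{b\in B}|b|$ for every finite set of words $B$.
\item\label{aut:cap} $\|L\cap L'\|\leq\|L\|\,\|L'\|$.
\item\label{aut:pre} $\|f^{-1}(L)\|\leq\|L\|$ for every morphism $f$ of free monoids.
\item\label{aut:short} If $w$ is a shortest word in $L$ beginning with a given letter, then $|w|\leq\|L\|$.
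\end{enumerate}
\end{lemma}

\begin{proof}
For (\ref{aut:star}) use a bouquet of cycles labelled by the words of $B$, and for (\ref{aut:cap}) the product automaton. For (\ref{aut:pre}), keep the states of an automaton for $L$, with the same initial and final states, and draw an $a$-edge from $p$ to $q$ whenever $f(a)$ labels a path from $p$ to $q$. For (\ref{aut:short}), the states reached after $1,2,\ldots,|w|$ letters on an accepting path are distinct, as otherwise we could delete a loop and keep the first letter.
\end{proof}

In this section and the next we assume $\Sigma\subseteq\Delta$, since enlarging $\Delta$ changes no equaliser. Let $I=(\Sigma,\Delta,g,h)$ be a \emph{marked instance}, meaning that $g$ and $h$ are marked. Its \emph{state complexity} is
\[
\sigma(I)=\max\{\|\im(g)\|,\ \|\im(h)\|\}.
\]
Every word in $\im(g)$ with the same first letter as $g(a)$ has $g(a)$ as a prefix, and likewise for $h$. So Lemma \ref{lem:automata}(\ref{aut:short}) gives
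\begin{equation}\label{eq:length}
|g(a)|,\ |h(a)|\leq\sigma(I)\qquad\text{for all }a\in\Sigma.
\end{equation}
For $a\in\Delta$, let $\ell_a(I)$ be the length of a shortest word in $\eq(I)$ beginning with $a$, or $\infty$ if there is none.

\p{Reduction}
Let $M=g^{-1}(\im(h))$, and put $\Sigma'=\Sigma_M$ and $g'=\psi_M$. Each word $gg'(a)$ has a unique preimage $h'(a)$ under $h$. This defines a morphism $h':(\Sigma')^*\to\Sigma^*$ with
\[
gg'=hh'.
\]
The word $hh'(a)=gg'(a)$ has the same first letter as $g(a)$. These letters are distinct for distinct $a$, which forces $h'$ to be marked. As $\Sigma'\subseteq\Sigma\subseteq\Delta$, we obtain a marked instance $I'=(\Sigma',\Delta,g',h')$, the \emph{reduction} of $I$.

\begin{lemma}\label{lem:descent}
Let $I'$ be the reduction of a marked instance $I$.
\begin{enumerate}
\item\label{red:size} $\sigma(I')\leq\sigma(I)$.
\item\label{red:eq} $g'(\eq(I'))=\eq(I)$.
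\item\label{red:length} If $\ell_a(I)$ is finite then $\ell_a(I')\leq\ell_a(I)\leq\sigma(I)\,\ell_a(I')$, and the first inequality is strict unless $\ell_a(I)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{red:size}) By Lemma \ref{lem:basis}, $\im(g')=g^{-1}(\im(h))$. Thus $\im(hh')=\im(gg')=\im(g)\cap\im(h)$, and as $h$ is injective, $\im(h')=h^{-1}(\im(g))$. Now apply Lemma \ref{lem:automata}(\ref{aut:pre}).

(\ref{red:eq}) We have $\eq(I)\subseteq M=\im(g')$. Since $gg'=hh'$, a word $g'(y)$ lies in $\eq(I)$ if and only if $hh'(y)=hg'(y)$, that is, if and only if $h'(y)=g'(y)$.

(\ref{red:length}) The map $g'$ preserves first letters, and $|y|\leq|g'(y)|\leq\sigma(I)|y|$ by part (\ref{red:size}) and by \eqref{eq:length} for $I'$. Both inequalities therefore follow from part (\ref{red:eq}). Suppose that $\ell_a(I')=\ell_a(I)$, and let $x$ be a shortest word in $\eq(I)$ beginning with $a$. Then $x=g'(y)=h'(y)$ for some $y\in\eq(I')$ beginning with $a$, and $|y|\geq\ell_a(I')=|x|$. Neither $g'$ nor $h'$ erases a letter, so both send the first letter of $y$ to the first letter of $x$. That is, $g'(a)=a=h'(a)$. Hence $g(a)=gg'(a)=hh'(a)=h(a)$, and $\ell_a(I)=1$.
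\end{proof}

\begin{example}
Write a morphism $f$ on $\{a,b\}^*$ as the pair $(f(a),f(b))$, and let $g=(a,b^2)$ and $h=(ab^3,b)$. Reducing twice gives $g'=(ab^2,b)$, $h'=(ab,b^2)$ and then $g''=(ab,b^2)$, $h''=(ab,b)$. The shortest solutions beginning with $a$ of these three instances are $ab^3$, $ab$ and $a$.
\end{example}

\section{Computing the equaliser in free monoids}\label{sec:bound}

Only finitely many instances have a given complexity, so Lemma \ref{lem:descent} yields a bound on $\ell_a$.

\begin{theorem}\label{thm:bound}
Let $I=(\Sigma,\Delta,g,h)$ be a marked instance with $\sigma(I)\leq n$. Put $d=|\Delta|$ and $N=(d+1)^{2dn}$. If $\ell_a(I)$ is finite then $\ell_a(I)\leq n^N$.
\end{theorem}

\begin{proof}
Consider all marked instances over $\Delta$ of state complexity at most $n$. Each is determined by $2d$ words, namely the two images of each letter of $\Delta$, which we take to be empty for letters outside the source alphabet. These words have length at most $n$ by \eqref{eq:length}, so there are at most $N$ such instances.

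Let $\lambda_1<\cdots<\lambda_r$ be the finite values of $\ell_a$ on these instances, so $r\leq N$. By Lemma \ref{lem:descent}, every $\lambda_i>1$ is at most $n$ times an earlier term. Therefore $\lambda_1=1$ and $\lambda_{i+1}\leq n\lambda_i$ for all $i<r$, which gives $\lambda_r\leq n^N$.
\end{proof}

We can now prove Theorem \ref{thm:monoids}.

\begin{proof}[Proof of Theorem \ref{thm:monoids}]
Let $M=\eq(S)$. By Lemma \ref{lem:basis} we may take $\Sigma_S=\Sigma_M$ and $\psi_S=\psi_M$.

Suppose that $S$ is finite. We may assume it is non-empty, and we fix $g\in S$. Put $n=1+\max_{f\in S}\sum_{a\in\Sigma}|f(a)|$, and let $d$ and $N$ be as in Theorem \ref{thm:bound}. For each $h\in S$, the instance $(\Sigma,\Delta,g,h)$ has state complexity at most $n$ by Lemma \ref{lem:automata}(\ref{aut:star}). By Lemma \ref{lem:basis} and Theorem \ref{thm:bound}, $\eq(g,h)$ is then generated by at most $d$ words of length at most $n^N$. As $M=\bigcap_{h\in S}\eq(g,h)$, parts (\ref{aut:star}) and (\ref{aut:cap}) of Lemma \ref{lem:automata} give
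\[
\|M\|\leq K:=(1+dn^N)^{|S|}.
\]
By part (\ref{aut:short}), every word $\psi_M(a)$ has length at most $K$. So the following algorithm computes $\psi_S$: list the non-empty words of length at most $K$ on which all maps in $S$ agree, and for each first letter that occurs, output the shortest.
\end{proof}

\section{Immersions of free groups}\label{sec:immersions}

We regard $F(\Sigma)$ as the set of freely reduced words in $(\Sigma^{\pm1})^*$. For any word $w$ over $\Sigma^{\pm1}$, the word $w^{-1}$ is obtained by reversing $w$ and inverting each letter.

An immersion $f:F(\Sigma)\to F(\Delta)$ defines a marked morphism $\hat f:(\Sigma^{\pm1})^*\to(\Delta^{\pm1})^*$ by $a\mapsto f(a)$, and $\hat f(w^{-1})=\hat f(w)^{-1}$ for all words $w$. If $a,b\in\Sigma^{\pm1}$ and $b\neq a^{-1}$, then $f(a^{-1})$ and $f(b)$ have different first letters, so nothing cancels in $f(a)f(b)$. Hence
\begin{equation}\label{eq:hat}
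\hat f(x)=f(x)\quad\text{as words, for every reduced word }x.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Let $M=\eq(\{\hat f\mid f\in S\})$. By \eqref{eq:hat}, $\eq(S)$ is the set of reduced words in $M$. Let $B$ be the set of words $\psi_M(a)$. These words generate $M$, have distinct first letters, and are computable when $S$ is finite, by the proof of Theorem \ref{thm:monoids}. None of them has a proper non-empty prefix in $M$. So $B$ consists exactly of the non-empty words of $M$ that are not concatenations of two non-empty words of $M$. Since $M^{-1}=M$, it follows that $B^{-1}=B$.

Let $C\subseteq\eq(S)$ be the set of reduced words in $B$. Every element of $\eq(S)$ is a concatenation of words of $B$, and these are reduced, being subwords of a reduced word. Thus $C$ generates $\eq(S)$. Moreover $C^{-1}=C$, and $c\neq c^{-1}$ for $c\in C$ because free groups are torsion-free. Take one letter for each pair $\{c,c^{-1}\}\subseteq C$, call the resulting alphabet $\Sigma_S$, and let $\psi_S:F(\Sigma_S)\to F(\Sigma)$ send each letter to one member of its pair. Then $\psi_S$ maps $\Sigma_S^{\pm1}$ bijectively onto $C$, so it is an immersion with image $\eq(S)$. It is computable from $B$.
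\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The map $\psi_S$ is injective, by Lemma \ref{lem:prefix} and, for groups, by \eqref{eq:hat}. So the words $\psi_S(a)$, $a\in\Sigma_S$, form a basis of $\eq(S)$. Counting first letters gives $|\Sigma_S|\leq|\Sigma|$ for monoids and $2|\Sigma_S|\leq2|\Sigma|$ for groups. For finite $S$ this basis is computable, and $\eq(S)$ is trivial exactly when it is empty.
\end{proof}

\section{Complexity}\label{sec:complexity}

The exhaustive search in Section \ref{sec:bound} was chosen for simplicity, and its cost exceeds the exponential space bound stated in \cite[Section 9]{CL20}. The algorithm that iterates reductions also follows from Lemma \ref{lem:descent}, again without cases.

Let $I_0$ be a marked instance with $\sigma(I_0)\leq n$, let $I_j=(\Sigma_j,\Delta,g_j,h_j)$ be the reduction of $I_{j-1}$, and let $N$ be as in Theorem \ref{thm:bound}. By \eqref{eq:length}, each reduction is found by inspecting words of length at most $n$. If $\ell_a(I_0)$ is finite, then the sequence $\ell_a(I_j)$ decreases strictly until it reaches $1$, and then stays there. It takes at most $N$ values, so $\ell_a(I_N)=1$. By Lemmas \ref{lem:basis} and \ref{lem:descent}(\ref{red:eq}), the basis of $\eq(I_0)$ is therefore
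\[
\{g_1g_2\cdots g_N(a)\mid a\in\Sigma_N,\ g_N(a)=h_N(a)\}.
\]

\end{document}
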